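\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cY{{\mathcal Y}}
\def\m{\setminus}
\DeclareMathOperator{\Int}{int}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Exotic bifurcation values of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real polynomial in five variables which is a topologically trivial fibration over an interval of regular values, although its fibres there are not all diffeomorphic. Hence no topological condition characterises the bifurcation locus in five variables. Five is the only number of variables in which this can happen.
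\end{abstract}

\maketitle

\section{Introduction}

A polynomial function $f:\bR^n\to\bR$ is a C$^\infty$ locally trivial fibration over the complement of a finite set \cite{Th}. The smallest such set is the \emph{bifurcation set} $\cB_f$. Its points are the \emph{bifurcation} (or \emph{atypical}) values, and all other values are \emph{typical}. Since the fibres need not be compact, $\cB_f$ may contain regular values: the zero fibre of the submersion $x+x^2y$ has three components, while the other fibres have two.

The basic problem of the subject is to say which regular values are atypical. For two complex variables they are those at which the Euler characteristic of the fibre jumps \cite{HL}. For two real variables they are those at which a component of the fibre vanishes or splits at infinity \cite{TZ, CP, JT1}. Dias, Joi\c ta and Tib\u ar \cite{DJT} localised these two phenomena at finitely many points at infinity and turned them into an algorithm. Ishikawa and Nguyen \cite{IN} treated two-dimensional fibres. Recent examples \cite{BF, JT2} show that it is not enough to compare the fibres one by one.

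One would like a criterion of the same nature in any number of variables: a regular value should be atypical exactly when something happens at infinity to the topology of the family of fibres. Call $\lambda$ \emph{topologically typical} if, for some neighbourhood $I$ of $\lambda$, there is a homeomorphism $f^{-1}(I)\to f^{-1}(\lambda)\times I$ commuting with the projections to $I$. Any such criterion presupposes that a topologically typical regular value is typical.\footnote{For critical values this fails for elementary reasons, as noted in \cite{DJT} for $x^3+y^2$.} The bundle theorem of Kirby and Siebenmann guarantees this in all dimensions but one:

\smallskip
\noindent\textbf{Theorem} \cite[Essay II, \S1].
\emph{A smooth submersion which is a topological fibre bundle, and whose fibres are manifolds without boundary of dimension $\neq4$, is a smooth fibre bundle.}
\smallskip

For arbitrary smooth submersions the restriction is necessary, because of the radial families of exotic $\bR^4$'s \cite{DF}. Those families contain uncountably many diffeomorphism types. The regular fibres of a polynomial fall into finitely many types and are interiors of compact manifolds, so one could expect algebraic families to behave better. We show that they do not.

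\begin{theorem}[Exotic bifurcation values]\label{t:main}
There exist a polynomial $f:\bR^5\to\bR$ and an open interval $I\ni0$ of regular values such that $f_|:f^{-1}(I)\to I$ is a topologically trivial fibration, while $f^{-1}(t)$ is not diffeomorphic to $f^{-1}(0)$ for any positive $t\in I$. In particular $0\in\cB_f$.
\end{theorem}

A more precise statement is Theorem \ref{t:main2}. It gives infinitely many polynomials which are topologically equivalent over $I$ and smoothly pairwise inequivalent, and $0$ is typical for exactly one of them. Thus no property invariant under fibre-preserving homeomorphisms of $f^{-1}(I)$ can characterise the regular bifurcation values in five variables. This rules out Betti numbers, vanishing cycles, vanishing or splitting of components, homotopy conditions at infinity, and any combination of these. For polynomial maps we obtain the complete answer:

\begin{corollary}\label{c:maps}
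Let $n>p\ge1$. The following are equivalent:
\begin{enumerate}
\item[(a)] every polynomial map $\bR^n\to\bR^p$ which is topologically trivial over an open set of regular values is {\rm C}$^\infty$ locally trivial over this set;
\item[(b)] $n-p\neq4$.
\end{enumerate}
\end{corollary}

The proof has two independent parts. In \S\ref{s:real} we show that every compact cobordism $W\subset\bR^4$ between two connected hypersurfaces can be made to appear at infinity in the fibres of a polynomial in five variables, as $t$ crosses a regular value. The idea is to find a spine of $W$ described by polynomial equations and a single linear inequality, and to encode that inequality by two squares. We start from spines made of spheres, as introduced by Akbulut and King \cite{AK}.

In \S\ref{s:exotic} we construct such a $W$ whose interior is homeomorphic but not diffeomorphic to $Q\times\bR$, where $Q=S^3/Q_8$ is the quotient of the sphere by the quaternion group. The smooth structures are distinguished by Miyazawa's real Seiberg--Witten degree \cite{Mi}. We use three known properties of this invariant, listed in \S\ref{ss:deg}, and no other gauge theory. The two parts are put together in \S\ref{s:end}.

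\section{Prescribing the variation of topology at infinity}\label{s:real}

\begin{definition}
A manifold $V$ with compact boundary is a smooth (respectively topological) \emph{open collar} if it is diffeomorphic (respectively homeomorphic) to $\partial V\times[0,\infty[$.
\end{definition}

Throughout this section $W\subset\bR^4$ is a compact connected smooth domain with two boundary components, the inner one $Y$ and the outer one $Y_+$. A subscript $t$ denotes the fibre over $t$.

\begin{theorem}[Realisation at infinity]\label{t:real}
There exist $f\in\bQ[x_1,\dots,x_5]$ and an interval $I=\,]-\delta,\delta[$ of regular values such that $f^{-1}(I)\to I$ is the disjoint union of four copies of a smooth submersion $g:\cF\to I$ with the following properties.
\begin{enumerate}
\item[(a)] $\cF$ contains a hypersurface $\cY$ on which $g$ is a proper submersion, and each $\cY_t\cong Y$ cuts $\cF_t$ into two pieces.
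\item[(b)] One piece is a smooth open collar. The other is a smooth open collar if $t\le0$, and is diffeomorphic to $W\m Y_+$ if $t>0$.
\end{enumerate}
In particular $\cF_t\cong Y\times\bR$ for $t\le0$, and $\cF_t\cong\Int W$ for $t>0$.
\end{theorem}

Put $W_+:=W$. Let $W_-$ be a closed collar of $Y$ on its inner side, with $\partial W_-=Y\sqcup Y_-$, and let $L:=W_-\cup W_+$.

\subsection{An arrangement of spheres}

For a finite family of hypersurfaces with normal crossings, the components of the complement are called \emph{regions}. The components of the set of points lying on exactly one hypersurface are called \emph{walls}. The next lemma adapts the construction of \cite[\S3]{AK} to the presence of $Y$.

\begin{lemma}\label{l:cells}
There are smooth $3$-spheres $S_1,\dots,S_k\subset\Int L$ such that $Y,S_1,\dots,S_k$ have normal crossings and:
\begin{enumerate}
\item[(a)] two regions $A_-$, $A_+$ contain the two components of $\bR^4\m\Int L$, and $A_\pm\cap L$ is a smooth open collar with boundary $Y_\pm$;
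\item[(b)] every other region is diffeomorphic to $\bR^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'$ be $L$ with a thin collar of $\partial L$ removed. Choose a smooth triangulation of $\bR^4$ in which $Y$ and $L'$ are subcomplexes. Surround the simplices $\sigma$ of the $3$-skeleton of $L'$ by Thom--Mather tubes $T_\sigma$ adapted to $Y$, with radii decreasing fast as the dimension grows. Let $H_\sigma$ be $T_\sigma$ minus the interiors of the tubes of the proper faces of $\sigma$. These are the usual handles of the triangulation, and they have the following standard properties.
\begin{enumerate}
\item[(i)] $H_\sigma\cap H_\tau=\emptyset$ unless one of $\sigma,\tau$ is a face of the other.
\item[(ii)] If $\dim\sigma=j$, a neighbourhood of $H_\sigma$ has a chart in which $H_\sigma=\Pi_\sigma\times D^{4-j}$. Here $\Pi_\sigma\subset\bR^j$ is a simple convex polytope, the simplex truncated along all its faces. The boundaries of the tubes of the proper faces of $\sigma$ appear as the hyperplanes over the facets of $\Pi_\sigma$. The hypersurface $Y$ appears as $\bR^j\times\bR^{3-j}$ if $\sigma\subset Y$, and is absent otherwise.
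\item[(iii)] The union of the handles is a regular neighbourhood of the $3$-skeleton of $L'$. Its complement is diffeomorphic to the complement of this skeleton, by a diffeomorphism which is the identity outside $\Int L$.
\end{enumerate}

In the chart (ii), enlarge $H_\sigma$ slightly to a convex body $D_\sigma\subset\bR^j\times D^{4-j}$ with smooth boundary $S_\sigma$, containing $\Pi'\times D^{4-j}$ for some neighbourhood $\Pi'$ of $\Pi_\sigma$. Do this in order of increasing dimension, each enlargement being much smaller than the preceding ones. Then $Y$ and the earlier spheres meet $D_\sigma$ exactly along the hyperplanes listed in (ii). An intersection of these hyperplanes which meets $D_\sigma$ meets its interior, so it is transversal to $S_\sigma$ by convexity. Hence the family has normal crossings.

We check by induction that every region contained in the union of the balls constructed so far is diffeomorphic to $\bR^4$. When $S_\sigma$ is added, the regions inside $D_\sigma$ are convex open sets in the chart, so they are diffeomorphic to $\bR^4$. An old region $R$ contained in an earlier ball is disjoint from $H_\sigma$, and it is replaced by $R\m D_\sigma$. Shrink $D_\sigma$ towards $H_\sigma$ through convex bodies of the same kind. By the above transversality, each stage of the shrinking is induced by an ambient isotopy which preserves $R$ and fixes any prescribed compact set lying outside the current body. The complements of the bodies exhaust $R$, so composing these isotopies gives a diffeomorphism $R\m D_\sigma\to R$. This completes the induction.

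The union of all the $D_\sigma$ equals the union of the handles. By (iii), the regions outside it are one copy of $\bR^4$ for each $4$-simplex of $L'$, and two regions $A_\pm$ as in (a).
\end{proof}

\subsection{A spine defined with one linear inequality}

We now open a hole into each of the cells, and we use a single half-space to open all the holes. The coordinates of $\bR^4$ are $u=(u_1,\dots,u_4)$.

\begin{lemma}\label{l:spine}
After moving $L$ by a diffeomorphism of $\bR^4$, there are polynomials $G,a\in\bQ[u]$, tending to $+\infty$ at infinity, such that:
\begin{enumerate}
\item[(a)] $0$ is a regular value of $G$, and $Y=\{G=0\}$;
\item[(b)] $a\ge0$, and the set $C:=\{a=0,\ u_1\le0\}$ lies in $\Int L$;
\item[(c)] $W_\pm\m(Y\cup C)$ is a smooth open collar with boundary $Y_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the regions of Lemma \ref{l:cells} and whose edges are the walls. The regions outside $Y$ span a connected subgraph, and so do those inside $Y$. Choose spanning trees $\Gamma_+$ and $\Gamma_-$ of these subgraphs. Joining them by one wall contained in $Y$ gives a spanning tree $\Gamma$ of the whole graph.

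Take a closed half-space $H\subset A_+$ disjoint from $L$, and go through the edges of $\Gamma$ starting from $A_+$. For each edge, push a thin finger of $H$ along an arc in the region already reached, and slightly through the wall into the next region. These pushes form a compactly supported ambient isotopy. At the end, $\partial H$ is transversal to the hypersurfaces, and $H$ meets their union in exactly one closed $3$-disc in each wall of $\Gamma$. Applying a diffeomorphism of $\bR^4$ to the whole picture, we may assume that $H=\{u_1\ge0\}$.

Let $C:=(S_1\cup\dots\cup S_k)\cap\{u_1\le0\}$. The part of $\bR^4\m(Y\cup C)$ on either side of $Y$ is obtained from $A_\pm$ by adding regions one at a time, following $\Gamma_\pm$. At each step an open set $A$ is replaced by $A\cup D\cup B$, where $B\cong\bR^4$ is a new region and $D$ is an open $3$-disc separating it from $A$. A smooth manifold with interior $\bR^4$ and boundary $\bR^3$ is a closed half-space \cite[\S9]{CKS}. Thus $B\cup D\cong D\times[0,\infty[$ is an external collar attached to the boundary of $A\cup D$. It follows that $A\cup D\cup B$ is diffeomorphic to $A$, by a diffeomorphism which is the identity outside $\Int L$. Together with Lemma \ref{l:cells}(a), this gives (c) for the set $C$.

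It remains to make the hypersurfaces algebraic. Each is the regular zero set of a smooth function which is positive outside it. Approximate this function on a large ball by a rational polynomial, and add a high power of $\|u\|^2/R^2$, with $R$ slightly smaller than the radius of the ball, as in \cite{Se}. We get polynomials $G,s_1,\dots,s_k$ tending to $+\infty$, whose zero sets are regular and C$^1$-close to $Y,S_1,\dots,S_k$. The original hypersurfaces and $\{u_1=0\}$ have normal crossings, and such configurations are stable. Hence a diffeomorphism of $\bR^4$ preserving $H$ carries the old hypersurfaces onto the new ones. Take $a:=(s_1\cdots s_k)^2$.
\end{proof}

\subsection{Proving Theorem \ref{t:real}}

We need the classical infinite repetition argument \cite{St}, which holds in both the smooth and the topological category. Cobordisms are composed from left to right.

\begin{lemma}\label{l:swindle}
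Let $V$ be a compact cobordism from $\partial_0V$ to $\partial_1V$. If there are cobordisms $V'$, $V''$ such that $V'V$ and $VV''$ are products, then $V\m\partial_1V$ is an open collar.
\end{lemma}

\begin{proof}
Parametrise the free ends of $V'$ and $V''$ so that $V'V$ and $VV''$ are identity cobordisms. Then $V'\cong V'VV''\cong V''$, so the infinite composition $(VV')(VV')\cdots$ is an open collar. Written as $V(V'V)(V'V)\cdots$, it is $V$ with an open collar attached along $\partial_1V$, which is isomorphic to $V\m\partial_1V$.
\end{proof}

\noindent\textbf{The polynomial.}
Let $G$ and $a$ be as in Lemma \ref{l:spine}. Choose $c\in\bQ$ so large that $Ga\ge1$ on the hyperplane $\{u_4=c\}$, and set
\begin{equation}\label{eq:f}
f(x):=G(u)\,\bigl(a(u)+x_1^2\bigr),\qquad u:=\bigl(x_1^2-x_2^2,\ x_3,\ x_4,\ c+x_1x_2x_5\bigr).
\end{equation}
If $x_1x_2=0$ then $u_4=c$, so $f(x)\ge1$. Hence for $\delta<1$ the set $f^{-1}(I)$ lies in the four open quadrants of $\{x_1x_2\neq0\}$. Put
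\[
\varphi(u):=a(u)+\max(u_1,0),\qquad \Omega:=\{(u,h)\in\bR^4\times\bR\mid h>\varphi(u)\},
\]
and note that $\varphi\ge0$ and $\varphi^{-1}(0)=C$. The map $x\mapsto(u,h)=(u,\,a(u)+x_1^2)$ is a diffeomorphism from each quadrant onto $\Omega$. Its inverse is
\begin{gather*}
x_1=\pm\sqrt{h-a(u)},\qquad x_2=\pm\sqrt{h-a(u)-u_1},\\
x_3=u_2,\qquad x_4=u_3,\qquad x_5=(u_4-c)/(x_1x_2).
\end{gather*}
It transforms $f$ into $g(u,h):=G(u)\,h$. This is a submersion on $\Omega$, because $h>0$ and $dG\neq0$ along $\{G=0\}$. We set $\cF:=g^{-1}(I)\subset\Omega$.

\smallskip
\noindent\textbf{The fibres.}
Fix $h_0>\max_Y\varphi$ and let $\cY:=\cF\cap\{h=h_0\}$. For small $\delta$ the set $\{|G|\le\delta/h_0\}$ is a product neighbourhood of $Y$, on which $dG\neq0$ and $\varphi<h_0$. This proves (a), and shows that the piece $\cF_t\cap\{h\ge h_0\}$ is a smooth open collar. For $t=0$ the other piece is $\{u\in Y,\ \varphi(u)<h\le h_0\}$, again a smooth open collar.

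For $t>0$ we have $h=t/G(u)$ on $\cF_t$. So the other piece projects diffeomorphically onto the manifold
\[
O_t:=\{u\in\bR^4\mid G(u)\ge0,\ G(u)\varphi(u)<t\}
\]
with the collar $\{0\le G<t/h_0\}$ of its boundary $Y$ removed. We claim that $O_t\cong W_+\m Y_+$ if $\delta$ is small.

The function $\psi:=G\varphi$ is continuous and proper on $\{G\ge0\}$, and its zero set there is $S:=(Y\cup C)\cap W_+$. Choose $\delta$ so that $\{G\ge0,\ \psi\le\delta\}\subset W_+\m Y_+$, and so that the three polynomials $Ga$, $G(a+u_1)$ and $Ga_{|\{u_1=0\}}$ have no critical values in $]0,\delta]$. A partition of unity then gives a smooth vector field on $U:=\{0<\psi<\delta\}$, tangent to $\{u_1=0\}$, along which $\psi$ has positive derivative. By properness, every trajectory crosses every level of $\psi_{|U}$ exactly once. Therefore $U\cong F\times\bR$ for a closed smooth $3$-manifold $F$, in such a way that the levels of $\psi$ are graphs of continuous functions on $F$.

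Let $N\subset O_t$ be the union of $S$ and $F\times\,]-\infty,r]$, for $r\ll0$. This is a compact neighbourhood of $S$ in $W_+$, and $O_t$ is diffeomorphic to $N$ minus its frontier $F\times\{r\}$. Both $N\m S$ and $W_+\m S$ are smooth open collars, the latter by Lemma \ref{l:spine}(c). Going far enough along these collars, we find strictly nested neighbourhoods
\[
N'\subset W'\subset N\subset W_+
\]
of $S$, such that the cobordisms between $N'$ and $N$ and between $W'$ and $W_+$ are products. Lemma \ref{l:swindle} applies to the cobordism between $W'$ and $N$. It shows that $O_t$ is diffeomorphic to $W'$ with an open collar attached along its frontier, that is, to $W_+\m Y_+$.

For $t<0$ the same argument, with $-G$ in place of $G$, gives $W_-\m Y_-$, which is a smooth open collar. Theorem \ref{t:real} is proved. \qed

\section{Exotic cobordisms inside $\bR^4$}\label{s:exotic}

Recall that $Q=S^3/Q_8$.

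\begin{theorem}\label{t:cob}
There are compact connected smooth cobordisms $W_m$ from $Q$ to $Q$, for $m\ge0$, with $W_0=Q\times[0,1]$, such that:
\begin{enumerate}
\item[(a)] $W_m$ embeds smoothly in $\bR^4$;
\item[(b)] $W_m$ minus either of its boundary components is a topological open collar;
\item[(c)] the manifolds $\Int W_m$ are pairwise non-diffeomorphic.
\end{enumerate}
\end{theorem}

\subsection{Miyazawa's degree}\label{ss:deg}

Miyazawa \cite{Mi} attaches an integer $|\deg|\ge0$ to every smooth $2$-knot $K\subset S^4$, and to every smooth real projective plane $P\subset S^4$ whose double branched cover is an integral homology $\pm\mathbb{CP}^2$. It is invariant under orientation preserving diffeomorphisms of pairs. We use the following facts.
\begin{enumerate}
\item[(D1)] The standard projective plane $P_+$, of normal Euler number $2$, has $|\deg P_+|=1$. If the double branched cover of $K$ is an integral homology sphere, then $|\deg(P\#K)|=|\deg P|\cdot|\deg K|$. See \cite[\S1.3]{Mi}.
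\item[(D2)] The $2$-twist spin of the $(-2,3,7)$ pretzel knot has $|\deg|=3$. See \cite[\S4]{Mi}.
\item[(D3)] $|\deg K|$ depends only on the oriented diffeomorphism type of the manifold obtained from $S^4$ by surgery along $K$. See Miyazawa, Park and Taniguchi \cite[Theorem 1.8]{MPT}.
\end{enumerate}

Miyazawa obtained exotic projective planes from a $2$-knot of degree $3$ whose group becomes cyclic when the square of a meridian is killed. In $\pi_1(Q)$ the meridian of a projective plane has order $4$, so we need a knot for which killing the \emph{fourth} power is enough. We find one by keeping the surgered manifold of (D2) and changing the meridian.

\subsection{Choice of the knot}

The surgery argument below is a form of the twin construction of Montesinos \cite{Mo}, which Plotnick \cite{Pl} applied to fibred $2$-knots.

\begin{lemma}\label{l:knot}
There is a compact orientable smooth $4$-manifold $E$ with $\partial E=S^1\times S^2$ which has the following properties, where $e$ denotes the loop $S^1\times\{pt\}$.
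\begin{enumerate}
\item[(a)] $\chi(E)=0$, $H_1(E)=\bZ e$, and $\pi_1(E)/\nc{e^4}$ is generated by $e$.
\item[(b)] For every gluing diffeomorphism, $E\cup(D^2\times S^2)$ is diffeomorphic to $S^4$. The double branched cover of the $2$-knot $K=\{0\}\times S^2$ is an integral homology sphere, and $|\deg K|=3$ for either orientation of $S^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{A mapping torus.}
The closure of the $3$-braid $\sigma_1\sigma_2^{-1}$ is an unknot. Its double branched cover is $S^3$, the covering involution $r$ is a rotation, and the braid axis lifts to the figure-eight knot $J$. Let $E_J$ be the exterior of $J$, with meridian $\mu$ and longitude $\ell$. The meridian of the axis lifts to $\mu$, while twice its longitude lifts to $\ell$. So $r$ acts on $\partial E_J$ as the translation by $\ell/2$. Let
\[
M:=E_J\times\bR\,/\,(x,t)\sim(r(x),t+1).
\]
Then $\partial M$ is a $3$-torus, and $H_1(\partial M)$ has the basis $\mu$, $\ell$, $e:=(\ell/2,1)$. Translation in $t$ is an action of $\bR/2\bZ$ on $M$. Its orbit $s=2e-\ell$ is therefore central in $\pi_1(M)$.

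For a primitive class $\alpha\in H_1(\partial M)$, let $X_\alpha$ be obtained by attaching $T^2\times D^2$ to $M$ so that $\alpha$ bounds a disc. The manifold $X_\mu$ is the mapping torus of the rotation $r$ of $S^3$. So $X_\mu\cong S^1\times S^3$, and $e$ generates its fundamental group.

The $(-1/2)$-surgery on the braid axis adds two full twists to the braid. The resulting braid $(\sigma_1\sigma_2)^6\sigma_1\sigma_2^{-1}$ is conjugate to $(\sigma_1\sigma_2)^5\sigma_1^2$, whose closure is the $(-2,3,7)$ pretzel knot. This surgery lifts to the filling of $E_J$ along $\mu-\ell$, which is a homology sphere $\Sigma$. Thus $\Sigma$ is the double branched cover of the pretzel knot, and $X_{\mu-\ell}$ is the mapping torus of its covering involution. By Zeeman's fibration theorem \cite{Ze}, this mapping torus is the result of surgery along the $2$-knot of (D2). Since the monodromy is an involution, $t\mapsto-t$ defines an orientation reversing diffeomorphism of it.

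Let $\theta:E_J\to\bR/\bZ$ be the pull-back of the angle around the braid axis. It is $r$-invariant, so $(x,t)\mapsto(x,t-2\theta(x))$ is a diffeomorphism of $M$. On $H_1(\partial M)$ it fixes $\ell$ and $e$ and sends $\mu$ to $\mu-s$. It therefore sends $\mu-\ell$ to $\mu-2e$, and
\[
X:=X_{\mu-2e}\cong X_{\mu-\ell}.
\]
The loop $e$ has degree one over the base of the mapping torus, so it generates $H_1(X)\cong\bZ$. We define $E$ as $X$ minus an open tubular neighbourhood of $e$.

\smallskip
\noindent\textbf{The group.}
We have $\chi(E)=0$ and $\pi_1(E)=\pi_1(X)$. This group is generated by the image of $\pi_1(E_J)$ and by $e$, and in it $\mu=e^2$. Impose $e^4=1$. Then $\mu^2=1$. Since $J$ is a $2$-bridge knot, $\pi_1(E_J)/\nc{\mu^2}$ is dihedral. The longitude lies in the second commutator subgroup of a knot group, so $\ell=1$. Hence $\mu=e^2=s\ell=s$ is central. As $\pi_1(E_J)$ is generated by conjugates of $\mu$, its image is generated by $\mu=e^2$. This proves (a).

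\smallskip
\noindent\textbf{The ambient sphere.}
By \cite{Gl}, the gluings in (b) give exactly the surgeries on $e\subset X$ with its two framings. Write $\partial M=T\times S^1$, where $H_1(T)$ is spanned by $\mu$ and $e$. For a primitive $\alpha\in H_1(T)$, let $V_\alpha$ be the solid torus with boundary $T$ and meridian $\alpha$, so that $X_\alpha=M\cup(V_\alpha\times S^1)$. For a basis $\alpha,\beta$ of $H_1(T)$, let $Z(\alpha,\beta)$ be the result of surgery in $X_\alpha$ on the core of $V_\alpha\times\{pt\}$, framed by the longitude $\beta$ and the $S^1$ direction. The signs of $\alpha$ and $\beta$ are irrelevant, and we claim that
\begin{equation}\label{eq:twin}
Z(\alpha,\beta)\cong Z(\alpha,\beta\pm2\alpha),\qquad Z(\alpha,\beta)\cong Z(\beta,\alpha).
\end{equation}
The first relation holds because $\pi_1(SO(3))=\bZ/2$. For the second, let $\Lambda$ be the trace of the Dehn surgery which turns $V_\alpha$ into $V_\beta$. Its reverse $\overline\Lambda$ is the trace of the Dehn surgery which turns $V_\beta$ into $V_\alpha$. Surgery on the core of the middle level of $V_\alpha\times[0,1]$ gives $\Lambda\overline\Lambda$. So $Z(\alpha,\beta)$ is $M$ filled with $\Lambda$ and $\overline\Lambda$ glued cyclically, and this description is symmetric in $\alpha$ and $\beta$.

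The core of $V_{\mu-2e}$ is isotopic to $e$, and its two framings are given by the longitudes $e$ and $\mu-e$. By \eqref{eq:twin},
\begin{align*}
Z(\mu-2e,\,e)&\cong Z(e,\,\mu-2e)\cong Z(e,\,\mu)\cong Z(\mu,\,e),\\
Z(\mu-2e,\,\mu-e)&\cong Z(\mu-e,\,\mu-2e)\cong Z(\mu-e,\,-\mu)\cong Z(\mu,\,\mu-e).
\end{align*}
Both manifolds on the right are surgeries on a circle generating $\pi_1(S^1\times S^3)$. Such a circle is isotopic to $S^1\times\{pt\}$, so both are diffeomorphic to $S^4$.

Surgery along $K$ gives back $X$, which has an orientation reversing diffeomorphism. By (D2) and (D3), $|\deg K|=3$ for either orientation. Finally, the double branched cover of $K$ is obtained from the double cover $\Sigma\times S^1$ of $X$ by surgery on a generator of its first homology. So it is a homology sphere.
\end{proof}

\subsection{Inserting $E$ along a circle}

Let $\gamma$ be an embedded circle in the interior of a connected oriented $4$-manifold $Z$. By \emph{inserting $E$ along $\gamma$} we mean replacing a tubular neighbourhood $S^1\times B^3$ of $\gamma$ with $E$, by any diffeomorphism of the boundaries. Call the result $Z'$. By van Kampen's theorem, $\pi_1(Z')$ is the quotient of $\pi_1(Z)*\pi_1(E)$ by the relation $\gamma=e^{\pm1}$. Lemma \ref{l:knot}(a) therefore gives:
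\begin{enumerate}
\item[($*$)] insertion changes neither $\chi$ nor $H_1$, and abelianising $\pi_1(E)$ defines a surjection $\pi_1(Z')\to\pi_1(Z)$, which is an isomorphism if $\gamma^4=1$ in $\pi_1(Z)$.
\end{enumerate}

\begin{lemma}\label{l:insert}
Let $P$ be a projective plane in a closed oriented $4$-manifold $Z$, such that $\pi_1(Z\m P)\cong\bZ/2$ is generated by a meridian. Let $(Z',P')$ be obtained by inserting $E$ along $m$ disjoint circles, each of which is non-trivial in $\pi_1(Z\m P)$. Then $Z'\cong Z$ and $\pi_1(Z'\m P')\cong\bZ/2$. If $Z\cong S^4$, then $|\deg P'|=3^m|\deg P|$.
\end{lemma}

\begin{proof}
The assertion on $\pi_1$ follows from ($*$). Write $(Z,P)$ as the connected sum of itself with $m$ copies of the unknotted pair $(S^4,S^2)$. Homotopic systems of disjoint circles in a $4$-manifold are isotopic. So we may assume that the $i$-th circle is a meridian of the unknot in the $i$-th summand. The complement of a tubular neighbourhood of this meridian in $S^4$ is a tubular neighbourhood $D^2\times S^2$ of the unknot. Hence the insertion turns the summand into a pair $(S^4,K_i)$ as in Lemma \ref{l:knot}(b), and
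\[
(Z',P')\cong(Z,\,P\#K_1\#\cdots\#K_m).
\]
Let $Z\cong S^4$. All the partial sums $P\#K_1\#\cdots\#K_i$ have group $\bZ/2$, so their double branched covers are simply connected, with Euler characteristic $3$. We may thus apply (D1) $m$ times.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:cob}}

Fix a non-zero class $\xi\in H_1(Q)\cong(\bZ/2)^2$. Define $W_m$ by inserting $E$ along $m$ disjoint circles of class $\xi$ in $Q\times\,]0,1[$. The order of every element of $Q_8$ divides $4$. By ($*$), each boundary component of $W_m$ induces an isomorphism on $\pi_1$, and $\chi(W_m)=0$. We identify $H_1(W_m)$ with $H_1(Q)$.

\smallskip
\noindent(b). Capping the two boundary spheres of the universal cover of $W_m$ gives a closed simply connected $4$-manifold with $\chi=2$, which is a homotopy sphere. Hence $W_m$ is an $h$-cobordism. View $W_m\times[0,1]$ as a cobordism, relative to the boundary, from $\partial_0W_m\times[0,1]$ to the double $W_m\overline W_m$. It is an $h$-cobordism whose fundamental group $Q_8$ is finite and has trivial Whitehead group \cite{Ol}. By Freedman's $s$-cobordism theorem \cite[7.1A]{FQ}, such a $5$-dimensional cobordism is a topological product. So $W_m\overline W_m$ is homeomorphic to $Q\times[0,1]$, and likewise $\overline W_mW_m$. We conclude by Lemma \ref{l:swindle}.

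\smallskip
\noindent(a). The boundary of a tubular neighbourhood of $P_+$ is $Q$, see \cite{Pr}, and it contains a meridian. So the map $H_1(Q)\to H_1(S^4\m P_+)=\pi_1(S^4\m P_+)=\bZ/2$ kills exactly one of the three non-zero classes. The binary tetrahedral group normalises $Q_8$, and gives a diffeomorphism of $Q$ which permutes these classes cyclically. Thus, for any non-zero $\xi'\in H_1(Q)$, there is an embedding $Q\times[0,1]\subset S^4\m P_+$ which kills neither $\xi$ nor $\xi'$. Performing the insertions inside $S^4$ and using Lemma \ref{l:insert} and (D1), we obtain:
\begin{enumerate}
\item[($**$)] for every $l\ge0$ and every non-zero $\xi'\in H_1(W_l)$, there are a projective plane $P'\subset S^4$ with group $\bZ/2$ and $|\deg P'|=3^l$, and a smooth embedding $W_l\subset S^4\m P'$ which does not kill $\xi'$.
\end{enumerate}
In particular $W_l$ embeds in $\bR^4$.

\smallskip
\noindent(c). Let $\phi:\Int W_m\to\Int W_l$ be a diffeomorphism, and apply ($**$) to $\xi':=\phi_*\xi$. The images of the $m$ copies of $E$ in $W_m$ are disjoint copies of $E$ in $S^4\m P'$, and in each of them the loop $e$ is non-zero in $H_1(S^4\m P')$. Replace each copy by $S^1\times B^3$, and call the resulting pair $(Z,P)$. Then $(S^4,P')$ is obtained from $(Z,P)$ by inserting $E$ along the $m$ core circles. By ($*$), the group $\pi_1(Z\m P)$ is a quotient of $\bZ/2$ with abelianisation $\bZ/2$. So it is $\bZ/2$, generated by a meridian and also by each core circle. Lemma \ref{l:insert} gives first $Z\cong S^4$, and then
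\[
3^l=|\deg P'|=3^m|\deg P|.
\]
Since $|\deg P|$ is an integer, $m\le l$. By symmetry $m=l$. \qed

\section{Topological triviality. Proof of the main results}\label{s:end}

\subsection{From the fibres to the family}

\begin{lemma}\label{l:triv}
Let $g:\cF\to\,]-\delta,\delta[$ be a smooth submersion which is smoothly trivial over $]-\delta,0[$ and over $]0,\delta[$. Let $\cY\subset\cF$ be a hypersurface on which $g$ is a proper submersion, with $(\cF_0,\cY_0)\cong(Y\times\bR,Y\times\{0\})$. If every $\cY_t$ cuts $\cF_t$ into two topological (respectively smooth) open collars, then $g$ is topologically (respectively smoothly) trivial near $0$.
\end{lemma}

\begin{proof}
Lift $\partial/\partial t$ to a vector field tangent to $\cY$. Its flow gives a fibre-preserving smooth open embedding $\Psi$ into $\cF$ of a neighbourhood of $\{t=0\}$ in $Y\times\bR\times\,]-\delta,\delta[$. Choose $0<\eta<\delta$ and a smooth positive function $\rho$ on $]0,\eta]$, with $\rho(t)\to\infty$ as $t\to0$, such that $\Psi(y,v,t)$ is defined whenever $0<|t|\le\eta$ and $|v|\le\rho(|t|)$.

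For $0<t\le\eta$, consider the bicollars of $\cY_t$ given by
\[
j_t:Y\times[-1,1]\to\cF_t,\qquad j_t(y,v):=\Psi(y,\rho(t)v,t).
\]
By smooth triviality over $]0,\eta]$ and the isotopy extension theorem, there is a smooth family of diffeomorphisms $\Theta_t:\cF_\eta\to\cF_t$ with $\Theta_t\circ j_\eta=j_t$. Removing a smooth collar from a manifold with boundary does not change its diffeomorphism type. So the hypothesis on $\cF_\eta$ allows us to extend $j_\eta$ to a homeomorphism (respectively diffeomorphism) $j:Y\times\bR\to\cF_\eta$. Set
\[
\Phi(y,v,t):=\Theta_t\bigl(j(y,v/\rho(t))\bigr)\qquad\text{for }0<t<\eta.
\]
Define $\Phi$ in the same way for $t<0$, and put $\Phi=\Psi$ for $t=0$. Then $\Phi$ is a bijection onto $g^{-1}(]-\eta,\eta[)$, and it is a homeomorphism (respectively diffeomorphism) over $t\neq0$. It coincides with $\Psi$ on $\{t=0\}\cup\{|v|<\rho(|t|)\}$, which is a neighbourhood of $\{t=0\}$. So $\Phi$ is the required trivialisation.
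\end{proof}

\subsection{Proving Theorem \ref{t:main} and Corollary \ref{c:maps}}

Theorem \ref{t:main} is contained in the following statement.

\begin{theorem}\label{t:main2}
There are polynomials $f_m\in\bQ[x_1,\dots,x_5]$, for $m\ge0$, without critical values in $I=\,]-1,1[$, such that:
\begin{enumerate}
\item[(a)] every $f_m$ is topologically trivial over $I$, and for $t\in I$, $t\le0$, the fibre $f_m^{-1}(t)$ is diffeomorphic to four copies of $Q\times\bR$;
\item[(b)] $f_0$ is {\rm C}$^\infty$ trivial over $I$;
\item[(c)] for $t\in I$, $t>0$, the fibres $f_m^{-1}(t)$, $m\ge0$, are pairwise non-diffeomorphic. In particular $0\in\cB_{f_m}$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $W_m$ in $\bR^4$ by Theorem \ref{t:cob}(a), and let $f_m$ be the polynomial \eqref{eq:f} given by Theorem \ref{t:real}. Since $\cB_{f_m}$ is finite, we may shrink $\delta$ so that $g$ is smoothly trivial over $]-\delta,0[$ and over $]0,\delta[$. By Theorems \ref{t:real}(b) and \ref{t:cob}(b), Lemma \ref{l:triv} applies in the topological category for all $m$, and in the smooth category for $m=0$. After multiplying $f_m$ by a large integer we get (a) and (b). For $t>0$ the components of $f_m^{-1}(t)$ are diffeomorphic to $\Int W_m$, so (c) follows from Theorem \ref{t:cob}(c).
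\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maps}]
If $n-p\neq4$, then (a) follows from the theorem of Kirby and Siebenmann quoted in the Introduction. If $n-p=4$, the map $f_1\times\mathrm{id}:\bR^5\times\bR^{p-1}\to\bR^p$ contradicts (a) over $I\times\bR^{p-1}$.
\end{proof}

\begin{remark}
For $m\ge1$ the value $0$ is also atypical at infinity in the sense of \cite[Definition 1.2]{DJT}. Indeed, suppose that $f_m$ were smoothly trivial near $0$ outside a compact set. Patching the trivialising vector field with any lift of $\partial/\partial t$ near that set would give a lift whose trajectories cannot escape to infinity, and its flow would make $0$ typical.
\end{remark}

\subsection{Relation to invertible cobordisms}

The role of invertible cobordisms in triviality questions for real families goes back to King \cite{Ki}. By Lemmas \ref{l:swindle} and \ref{l:triv}, the polynomial \eqref{eq:f} has $0$ as a typical value whenever $W$ is smoothly invertible. So it would not be enough to start from an $h$-cobordism which is merely not a product, a phenomenon found for $Q$ in the topological category by Cappell and Shaneson \cite{CS}.

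Nor could an exotic $4$-sphere take the place of $W_m$. If both boundary components of $W\subset\bR^4$ are $3$-spheres, then $W$ is a twice punctured connected summand of $S^4$, and is therefore invertible. The construction needs a cobordism which lies in $\bR^4$ and is invertible topologically but not smoothly, and this is what Theorem \ref{t:cob} provides.

\end{document}
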